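\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathbb{A}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\Z{{\mathbb{Z}}}
\def\Qbar{{\overline{\mathbb{Q}}}}
\def\Cc{{\mathcal{C}}}
\def\M{{\mathcal{M}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\def\CH{{\mathrm{CH}}}
\def\Pic{{\mathrm{Pic}}}
\def\div{{\mathrm{div}}}
\def\ord{{\mathrm{ord}}}
\def\ind{{\mathrm{ind}}}
\def\Spec{{\mathrm{Spec}\,}}

\begin{document}
\title[Indecomposable cycles on Eisenstein $K3$ surfaces]
{A short proof of indecomposability for higher Chow cycles on Eisenstein $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
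We give a short algebraic proof of Sato's theorem that two explicit $(2,1)$-cycles have
independent indecomposable parts on the very general member of nine families of Eisenstein
$K3$ surfaces. One computation of divisors over a discrete valuation ring handles all the
families at once, without the regulator map and without induction.
\end{abstract}
\maketitle

\section{Introduction}
For a smooth complex projective surface $X$, Bloch's higher Chow group $\CH^2(X,1)$
(\cite{Blo}) receives a product map from $\Pic(X)\otimes\C^\times$. The cokernel
$\CH^2(X,1)_\ind$ is called the \textit{indecomposable part}. Configurations of rational
curves often give elements of $\CH^2(X,1)$, and the difficulty is to show that they survive
in this quotient.

Sato \cite{Sat} studied this problem for \textit{Eisenstein $K3$ surfaces} $(X,\sigma)$, that
is, $K3$ surfaces equipped with a non-symplectic automorphism of order $3$. Their moduli
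spaces $\M_{r,a}$ are indexed by two lattice invariants, and he considered the nine cases
\begin{equation}\label{nine}
(r,a)=(2,2),\,(4,3),\,(6,4),\,(8,5),\,(10,6),\,(12,5),\,(14,4),\,(16,3),\,(18,2).
\end{equation}
Following \cite{Kon} and \cite{MOT}, he obtains $X$ from the triple covering of
$\P^1\times\P^1$ branched along a nodal curve $B$ of bidegree $(3,3)$. He then attaches a
cycle $\xi\in\CH^2(X,1)$ to a suitable pair of lines, which we call an \textit{admissible
pair} (Definition \ref{adm}). In this paper, we give a new proof of his main theorem
(\cite{Sat}, Theorems 1.1 and 6.2), in the following form.

\begin{thm}\label{intromain}
Let $(r,a)$ be as in \eqref{nine}. A very general $(X,\sigma)\in\M_{r,a}$ is associated with
a nodal curve which has an admissible pair. For every such curve and pair, $\xi$ and
$\sigma_*(\xi)$ are linearly independent over $\Z$ in $\CH^2(X,1)_\ind$. In particular, this
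group has rank at least $2$.
\end{thm}

The proof in \cite{Sat} is a descending induction on $r$, which uses normal functions and
simultaneous resolution. It starts from $r=18$, where the regulator is written as an integral
and shown to satisfy an inhomogeneous Picard--Fuchs equation. We replace both steps by the
following criterion, in which $(r,a)$ plays no role. Its hypotheses hold for very general
members by a dimension count.

\begin{thm}\label{criterion}
Let $(X,\sigma)$ be associated with a nodal curve $B$. Suppose that $B$ is not defined over
$\Qbar$ and that $\sigma$ acts trivially on $\Pic(X)$. Then for every admissible pair, $\xi$
and $\sigma_*(\xi)$ are linearly independent in $\CH^2(X,1)_\ind$.
\end{thm}

The idea is as follows. By the second hypothesis, $1-\sigma_*$ kills the decomposable cycles,
so it is enough to prove independence in $\CH^2(X,1)$ itself. An admissible pair determines
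coordinates in which the covering is
\[
z^3=1-x-y+\sum_{1\le i,j\le3}c_{ij}x^iy^j
\]
and $\xi$ is supported on $xy=0$. By the first hypothesis, some $c_{ij}$ has a pole at some
discrete valuation. We rescale $y$ just enough to remove the poles. Then the curve $x=0$
reduces to the three lines $z^3=1$, which form a fiber of a family of cubic curves over the
$x$-line. A relation between our cycles would give a function on the reduced surface whose
divisor is supported on these lines, with multiplicities not all equal. No such function
exists, because the generic cubic is smooth or cuspidal.

Detecting a $(2,1)$-cycle by its boundary in a special fiber is a known method. It goes back
to Mildenhall \cite{Mil}, Flach \cite{Fla} and Spie\ss\ \cite{Spi}, and degenerations of
rational curves on $K3$ surfaces were used by Chen and Lewis \cite{CL}. The work closest to
our argument is that of Sreekantan \cite{Sre} on double planes, where a rational curve splits
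in two over a Noether--Lefschetz divisor and the boundary detects the new class. The use of
the non-invariant part comes from \cite{MS23} and \cite{Sat}, where it is applied to
Jacobians. What we add is the rescaling, which produces a suitable degeneration from any
transcendental coefficient, together with the observation that the limit need not be a $K3$
surface. Our argument is purely about Chow groups, so it does not recover the additional
results of \cite{Sat} on the regulator of $\xi$.

The paper is organized as follows. Section 2 collects standard facts. In Section 3, we recall
Sato's cycles and write them in coordinates. Section 4 contains the dimension count and the
existence of admissible pairs. In Section 5, we carry out the degeneration and prove the two
theorems. The proof of Theorem \ref{criterion} uses neither Section 2.1 nor Section 4.

\subsection*{Conventions}
We put $\zeta=\exp(2\pi\sqrt{-1}/3)$, $Y=\P^1\times\P^1$ and $G=\mathrm{PGL}_2(\C)^2$.
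Members of $|\O_Y(1,0)|$ and $|\O_Y(0,1)|$ are called \textit{vertical} and
\textit{horizontal lines}. A \textit{nodal curve} is a reduced, possibly reducible, member of
$|\O_Y(3,3)|$ whose singular points, if any, are nodes. It is \textit{defined over $\Qbar$}
if one of its $G$-translates has an equation with algebraic coefficients. ``Very general''
means outside countably many proper closed analytic subsets.

\section{Preliminaries}
In this section, we state the known results that we use.

\subsection{Eisenstein $K3$ surfaces}
We normalize $\sigma$ so that $\sigma^*$ acts on $H^{2,0}(X)$ by $\zeta$. Let
$L\subset H^2(X,\Z)$ be the invariant lattice and $E$ its orthogonal complement. The
\textit{type} of $(X,\sigma)$ is the pair $(r,a)$ such that $L$ has rank $r$ and
$L^\vee/L\simeq(\Z/3\Z)^a$.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite{AS}, \S2; \cite{Tak})} If the fixed locus of $\sigma$ consists of $n$
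isolated points and $k\ge1$ curves, then $(r,a)=(2n+2,\,n+4-2k)$.
\item \textup{(\cite{DK}, \S11; \cite{MOT}, \S3.2)} The period map identifies the isomorphism
classes of type $(r,a)$ with the points of an irreducible quasi-projective variety $\M_{r,a}$
of dimension $10-r/2$. This variety is Zariski open in an arithmetic quotient of an open ball
in $\P(E_\zeta)$, where $E_\zeta\subset E\otimes\C$ is the $\zeta$-eigenspace. The period map
of an algebraic family is a morphism of varieties.
\end{enumerate}
\end{thm}

The next consequence is also well known.

\begin{prop}\label{pic}
For a very general $(X,\sigma)\in\M_{r,a}$, the action of $\sigma$ on $\Pic(X)$ is trivial.
\end{prop}
\begin{proof}
Since $E\otimes\C=E_\zeta\oplus\overline{E_\zeta}$, no non-zero vector of $E$ is orthogonal
to $E_\zeta$. Hence $\Pic(X)\cap E=0$ outside countably many Heegner divisors. For any
$D\in\Pic(X)$, the class $D-\sigma^*D$ lies in this intersection.
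\end{proof}

\subsection{Higher Chow cycles}
Let $W$ be a regular integral noetherian scheme with function field $k(W)$. The \textit{tame
symbol} of $g,h\in k(W)^\times$ along a prime divisor $D$ is
\[
T_D\{g,h\}=(-1)^{\ord_D(g)\ord_D(h)}\,\frac{g^{\ord_D(h)}}{h^{\ord_D(g)}}\bigg|_D
\in k(D)^\times .
\]
With $T=(T_D)_D$, we obtain the Gersten sequence
\begin{equation}\label{gersten}
K_2^{\mathrm M}(k(W))\xrightarrow{\ T\ }\bigoplus_{D\in W^{(1)}}k(D)^\times
\xrightarrow{\ \div\ }\bigoplus_{p\in W^{(2)}}\Z,
\end{equation}
where $W^{(i)}$ is the set of points of codimension $i$. Elements of the middle group are
written as sums $\sum(D_l,h_l)$. We will need the following standard fact for a scheme over a
discrete valuation ring, so we include the proof.

\begin{lem}\label{complex}
We have $\div\circ T=0$.
\end{lem}
\begin{proof}
We compute the coefficient of $p\in W^{(2)}$ in $\div(T\{g,h\})$. The ring $\O_{W,p}$ is
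factorial, so by bimultiplicativity we may assume that each of $g,h$ is a unit or a prime
element of it. If they are non-associate primes, the divisor $h=0$ contributes the length of
$\O_{W,p}/(g,h)$, and the divisor $g=0$ contributes its negative. In the other cases,
$T_D\{g,h\}$ is a unit at $p$ for all $D$ through $p$.
\end{proof}

For a smooth complex projective surface $X$, the group $\CH^2(X,1)$ is the homology of
\eqref{gersten} with $W=X$ (see \cite{Mul}, Corollary 5.3). The product map sends
$[D]\otimes c\in\Pic(X)\otimes\C^\times$ to the class of $(D,c)$, and it commutes with
automorphisms of $X$. The cycles in its image are called \textit{decomposable}.

\section{Construction of cycles}
In this section, we recall the surfaces and the cycles of \cite{Sat}, \S4, and put them in a
normal form.

\subsection{A triple covering of $\P^1\times\P^1$}
Let $B$ be a nodal curve with equation $f$. Let $\overline X\to Y$ be the covering $z^3=f$,
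taken in the total space of $\O_Y(1,1)$. It has an $A_2$-singularity over each node of $B$.
Let $X$ be its minimal resolution and $\pi:X\to Y$ the induced map. The canonical bundle of
$X$ is trivial by the ramification formula, and
\begin{equation}\label{push}
\pi_*\O_X=\O_Y\oplus\O_Y(-1,-1)\oplus\O_Y(-2,-2)
\end{equation}
gives $H^1(X,\O_X)=0$. The automorphism $\sigma:z\mapsto\zeta z$ multiplies the $2$-form
$dx\wedge dy/z^2$ by $\zeta$. Thus $(X,\sigma)$ is an Eisenstein $K3$ surface, said to be
\textit{associated with $B$}.

Suppose that $B$ has $n$ nodes and $k$ irreducible components. There is one fixed curve over
each component. Over a node, the covering has the form $z^3=uv$, and $u/z$ and $v/z$ are
coordinates on the two exceptional curves. So the only isolated fixed point there is the
intersection of these two curves. By Theorem \ref{known} (1), the type of $(X,\sigma)$ is
\begin{equation}\label{type}
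(r,a)=(2n+2,\,n+4-2k).
\end{equation}
The list \eqref{nine} corresponds to $0\le n\le8$ and $k=\max(1,n-3)$.

\subsection{The cycles in normalized coordinates}
\begin{defn}\label{adm}
A line $F\not\subset B$ is \textit{special} if $B|_F=2q+q'$ with $q\ne q'$. An
\textit{admissible pair} consists of a special vertical line $F_1$ and a special horizontal
line $F_2$ whose intersection point is not on $B$.
\end{defn}

The point $q$ may be a point of tangency or a node. In \cite{Sat}, the last condition is
formulated as $q_1\neq q_2$, where $B|_{F_i}=2q_i+q_i'$. The construction there uses three
distinct points over $F_1\cap F_2$, so the admissible pairs are exactly the pairs to which it
applies.

Fix an admissible pair. Choose the coordinate $y$ which takes the values $0,1,\infty$ at the
points $F_1\cap F_2$, $q_1'$, $q_1$ of $F_1$, and choose $x$ in the same way on $F_2$. Scale
$f$ so that $f(0,0)=1$. Then $f(0,y)=1-y$ and $f(x,0)=1-x$, so $\overline X$ has the affine
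equation
\begin{equation}\label{normal}
z^3=1-x-y+\sum_{1\le i,j\le3}c_{ij}x^iy^j\qquad(c_{ij}\in\C).
\end{equation}
The curves on $X$ which dominate $F_1$ and $F_2$ are given by
\[
C_1:\ x=0,\ y=1-z^3,\qquad\qquad C_2:\ y=0,\ x=1-z^3.
\]
Both are rational with parameter $z$, and both pass through the points $p_j=(0,0,\zeta^j)$
for $j=0,1,2$.

\begin{defn}
Let $A=\{(m_0,m_1,m_2)\in\Z^3: m_0+m_1+m_2=0\}$. For $m\in A$, we put
\[
\phi_m=\prod_{j=0}^2(z-\zeta^j)^{m_j},\qquad \xi_m=(C_1,\phi_m)+(C_2,\phi_m^{-1}).
\]
The divisor of $\phi_m$ is $\sum m_jp_j$ on both curves, so $\xi_m$ defines an element of
$\CH^2(X,1)$. We put $\xi=\xi_{(-1,1,0)}$.
\end{defn}

This $\xi$ is Sato's cycle. His definition allows any functions with divisors
$\pm(p_1-p_0)$, which changes $\xi$ only by a decomposable cycle. It also allows any point
over $F_1\cap F_2$ as $p_0$, which amounts to multiplying $z$ by a power of $\zeta$.

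The map $m\mapsto\xi_m$ is a homomorphism. Put $\sigma m=(m_2,m_0,m_1)$. Since
$\phi_m(\zeta^{-1}z)=\phi_{\sigma m}(z)$, we have
\begin{equation}\label{equiv}
\sigma_*(\xi_m)=\xi_{\sigma m}.
\end{equation}
In particular, $\xi$ and $\sigma_*(\xi)$ are the images of a basis of $A$, and
$\xi+\sigma_*(\xi)+\sigma_*^2(\xi)=0$.

\section{The parameter space}
In this section, we check that the construction applies to a very general member of
$\M_{r,a}$. The arguments for the first two propositions are standard (cf.\ \cite{MOT}, \S4).

Let $V_n\subset|\O_Y(3,3)|\simeq\P^{15}$ be the locally closed set of nodal curves with
exactly $n$ nodes. Along an irreducible component $V$ of $V_n$, the normalizations of the
curves form a smooth proper family. Hence the number and the bidegrees of their components are
constant, and $V$ has a well-defined type \eqref{type}. The space $U_r$ of \cite{Sat}, \S5 is
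obtained from $V_{(r-2)/2}$ by prescribing these bidegrees, so it is a union of such
components $V$.

\begin{prop}\label{severi}
Every component of $V_n$ has dimension at least $15-n$. Each type in \eqref{nine} is the type
of a component of some $V_n$ with $n\le 8$.
\end{prop}
\begin{proof}
Let $B\in V_n$. When its equation $f$ varies, each node $q$ moves as a non-degenerate
critical point. The critical value $\varepsilon_q$ is a holomorphic function of the equation,
and its differential at $f$ is evaluation at $q$. Near $B$, the set $V_n$ is defined by the
$n$ equations $\varepsilon_q=0$. This gives the bound.

Now let $B$ be a union of three vertical and three horizontal lines. The nine differentials
$d\varepsilon_q$ are independent by Lagrange interpolation, so we can smooth any set of nodes
and keep the others. Order the nodes so that the first five join the six lines into a tree.
Smoothing the first $9-n$ of them gives a curve with $n$ nodes and $\max(1,n-3)$ components.
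\end{proof}

\begin{prop}\label{dominant}
Let $V$ be a component of $V_n$ of type $(r,a)$. Then the period map
$V\dashrightarrow\M_{r,a}$ is dominant.
\end{prop}
\begin{proof}
Over a dense open subset of $V$, the associated surfaces form an algebraic family, so the
period map is a morphism there. By \eqref{push}, the two components of $\pi$ are given by the
complete linear systems of $\pi^*\O_Y(1,0)$ and $\pi^*\O_Y(0,1)$. Thus $X$ and two classes in
the countable group $\Pic(X)$ determine $B$ up to $G$. Each fiber is therefore contained in
countably many $G$-orbits and has dimension at most $6$. So the image has dimension at least
$9-n=\dim\M_{r,a}$.
\end{proof}

\begin{prop}\label{pairs}
Let $B\in V_n$ with $n\le8$, and suppose that $\sigma$ acts trivially on $\Pic(X)$. Then $B$
has an admissible pair.
\end{prop}
\begin{proof}
No line $F$ satisfies $B|_F=3q$. Indeed, over such a line there would be three smooth
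rational curves permuted by $\sigma$, and distinct $(-2)$-curves have distinct classes.

Let $e$ be the number of vertical lines in $B$. We have $e\le2$, since otherwise $B$ consists
of six lines and $n=9$. Regard $f$ as a binary cubic on the second factor of $Y$. Its
discriminant is a non-zero form of degree $12$ on the first factor, and each zero corresponds
to a vertical line which is special or contained in $B$. At a special line, the order of
vanishing is $1$ if $q$ is a smooth point of $B$, and $2$ if $q$ is a node. At a line in $B$
the order is $4$, because this line meets the rest of $B$ in three distinct points. Hence
there are at least $6-2e>0$ special vertical lines.

By symmetry, there is a special horizontal line $F_2$. The set $F_2\cap B$ has two points,
$e$ of which lie on vertical components of $B$. So at most $2-e$ special vertical lines meet
$F_2$ in a point of $B$. Since $2-e<6-2e$, we can choose $F_1$.
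\end{proof}

\section{The main theorem}
In this section, we prove that the cycles $\xi_m$ are non-zero and deduce the theorems.

\subsection{A degeneration lemma}
\begin{lem}\label{key}
Suppose that some coefficient $c_{ij}$ in \eqref{normal} is transcendental. Then the map
$A\to\CH^2(X,1)$, $m\mapsto\xi_m$ is injective.
\end{lem}
\begin{proof}
Suppose that $\xi_m=0$. This means that
\begin{equation}\label{relation}
T(\beta)=(C_1,\phi_m)+(C_2,\phi_m^{-1})
\end{equation}
for a finite sum $\beta$ of symbols of rational functions in $x,y,z$.

\smallskip\noindent
\underline{Step 1.} \textit{Rescaling.}
Choose a $j$-th root $\gamma_{ij}$ of each $c_{ij}$. Let $K\subset\C$ be the field generated
over $\Qbar$ by the $\gamma_{ij}$ and the finitely many coefficients appearing in $\beta$.
Some $\gamma=\gamma_{ij}$ is transcendental, so there is a discrete valuation
$v:K^\times\twoheadrightarrow\Z$, trivial on $\Qbar$, with $v(\gamma)<0$. (Complete $\gamma$
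to a transcendence basis, take minus the degree in $\gamma$, and extend this valuation to the
finite extension $K$.) Let $R$ be the valuation ring and $\kappa\supset\Qbar$ its residue
field.

Let $t^{-1}$ be one of the $\gamma_{ij}$ with the least valuation, and put
$b_{ij}=t^jc_{ij}=(t\gamma_{ij})^j$. Then $v(t)>0$, all $b_{ij}$ lie in $R$, and one of them
equals $1$. We substitute $y=ts$ in \eqref{normal} and homogenize in $s,z$:
\begin{equation}\label{model}
z^3=(1-x)w^3-tsw^2+\sum_{1\le i,j\le3}b_{ij}x^is^jw^{3-j}.
\end{equation}
This is a flat family of plane cubics, with coordinates $[s:z:w]$, over
$\A^1_R=\Spec R[x]$. Let $\X$ be the open subset of its total space on which the map to
$\A^1_R$ is smooth. Then $\X\otimes_R\C$ is a smooth open subset of $\overline X$, hence an
open subset of $X$. In particular, $\X$ is integral as well as regular. We put
$X_0=\X\otimes_R\kappa$.

\smallskip\noindent
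\underline{Step 2.} \textit{The surface $X_0$ is integral, and every unit on the generic
fiber of $X_0\to\A^1_\kappa$ belongs to $\kappa(x)$.}
This generic fiber is the smooth locus of the cubic $z^3=P(s,w)$ over $\kappa(x)$, where
\[
P=(1-x)w^3+\sum_{1\le i,j\le3}\bar b_{ij}x^is^jw^{3-j}.
\]
Suppose that $P$ has a triple root. Then $P=(1-x)(w+us)^3$ with $u\in\kappa(x)$. The
coefficient $(1-x)u^3$ of $s^3$ is a polynomial, so $u$ has no finite pole. This polynomial
has degree at most $3$, so $u$ is constant. It vanishes at $x=0$, so $u=0$. But then all
$\bar b_{ij}$ vanish, contrary to Step 1.

Thus $P$ has three simple roots, or a double root and a simple root. Over an algebraic
closure of $\kappa(x)$, the smooth locus of $z^3=P$ is a smooth projective cubic in the first
case and $\A^1$ in the second. Both curves are integral and have only constant units. Since
$X_0$ is flat over $\A^1_\kappa$, the claim follows.

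\smallskip\noindent
\underline{Step 3.} \textit{The divisor of $\phi_m$.}
The curves $C_1$ and $C_2$ extend to the prime divisors $\Cc_1=\{x=0\}$ and $\Cc_2=\{s=0\}$
of $\X$. Both lie in the chart $w=1$. The scheme $\Cc_2$ is open in $\Spec R[z]$, so
$\div_{\Cc_2}(\phi_m)$ has no component in $X_0$. The scheme $\Cc_1$ is the smooth affine
$R$-curve
\[
(z-1)(z-\zeta)(z-\zeta^2)=-ts.
\]
Its special fiber consists of the three disjoint lines $L_j=\{x=0,\ z=\zeta^j\}\subset X_0$.
At the generic point of $L_j$, the functions $s$ and $z-\zeta^l$ $(l\ne j)$ are units, so
$z-\zeta^j$ has order $v(t)$. Hence the part of $\div_{\Cc_1}(\phi_m)$ contained in $X_0$ is
$v(t)\sum_jm_jL_j$.

\smallskip\noindent
\underline{Step 4.} \textit{Conclusion.}
By the choice of $K$, we can regard $\beta$ as a sum of symbols of rational functions on
$\X$. A prime divisor $D$ of $\X\otimes_RK$ remains reduced over $\C$. So for any component
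$D'$ of $D\otimes_K\C$, the inclusion $k(D)\subset k(D')$ sends $T_D(\beta)$ to
$T_{D'}(\beta)$, which is given by \eqref{relation}. By Step 2, the only other prime divisor
of $\X$ is $X_0$. Therefore on $\X$ we have
\[
T(\beta)=(\Cc_1,\phi_m)+(\Cc_2,\phi_m^{-1})+(X_0,h)
\]
for some non-zero rational function $h$ on $X_0$. We apply Lemma \ref{complex} and keep the
components contained in $X_0$. By Step 3, this gives
\[
\div_{X_0}(h)=-v(t)\,(m_0L_0+m_1L_1+m_2L_2).
\]
This divisor lies over $x=0$, so $h\in\kappa(x)$ by Step 2. Since
$\div_{X_0}(x)=L_0+L_1+L_2$, the function $h$ has the same order along the three lines. As
$v(t)\neq0$, we get $m_0=m_1=m_2$, and hence $m=0$.
\end{proof}

\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{criterion}]
Since $B$ is not defined over $\Qbar$, some $c_{ij}$ is transcendental. Every integral
combination of $\xi$ and $\sigma_*(\xi)$ has the form $\xi_m$, where $m=0$ only for the
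trivial combination. Suppose that $\xi_m$ is decomposable. Then it is fixed by $\sigma_*$,
because $\sigma$ acts trivially on $\Pic(X)$. By \eqref{equiv}, we have $\xi_{m-\sigma m}=0$.
Lemma \ref{key} gives $m=\sigma m$, and so $m=0$.
\end{proof}

By Proposition \ref{severi}, part (2) of the next theorem contains Theorem \ref{intromain}.
Part (1) contains the version over the parameter space (\cite{Sat}, Theorem 6.2), for every
choice of the two lines.

\begin{thm}\label{main}
Let $n\le8$ and let $V$ be a component of $V_n$ of type $(r,a)$.
\begin{enumerate}
\item A very general $B\in V$ has an admissible pair. For every such pair, the cycles
$\xi,\sigma_*(\xi),\sigma_*^2(\xi)$ generate a free subgroup of $\CH^2(X,1)_\ind$ of rank
$2$, with basis $\xi,\sigma_*(\xi)$.
\item A very general $(X,\sigma)\in\M_{r,a}$ is associated with a curve in $V$, and the
conclusions of \textup{(1)} hold for every nodal curve with which it is associated.
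\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{pairs} and Theorem \ref{criterion}, the conclusions of (1) hold whenever
$B\in V_n$ is not defined over $\Qbar$ and $\sigma$ acts trivially on $\Pic(X)$. Note that the
curves defined over $\Qbar$ form countably many $G$-orbits.

(1) We have $\dim V\ge7>\dim G$, so a very general $B\in V$ lies in none of these orbits. The
condition on $\Pic(X)$ follows from Propositions \ref{pic} and \ref{dominant}.

(2) By Proposition \ref{dominant}, the image of $V$ contains a dense Zariski open subset of
$\M_{r,a}$. The orbits above give only countably many points of $\M_{r,a}$, which has
dimension $9-n\ge1$. A very general point lies in this open subset, avoids these points, and
satisfies Proposition \ref{pic}. Finally, any nodal curve which gives this point lies in
$V_n$ by \eqref{type}.
\end{proof}

\begin{rem}
Theorem \ref{main} also covers three types outside \eqref{nine}. Start from the six lines in
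the proof of Proposition \ref{severi}. Smoothing all six, or five, of the nodes on two of the
vertical lines gives $(n,k)=(3,2)$ or $(4,2)$. Smoothing the four nodes where two vertical
lines meet two horizontal lines gives $(n,k)=(5,3)$. Hence Theorem \ref{intromain} holds for
$(r,a)=(8,3)$, $(10,4)$ and $(12,3)$ as well.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AS} M. Artebani and A. Sarti, \textit{Non-symplectic automorphisms of order 3 on
$K3$ surfaces}, Math. Ann. \textbf{342} (2008), 903--921.

\bibitem{Blo} S. Bloch, \textit{Algebraic cycles and higher $K$-theory}, Adv. Math.
\textbf{61} (1986), 267--304.

\bibitem{CL} X. Chen and J. D. Lewis, \textit{The Hodge-$\mathcal D$-conjecture for $K3$ and
abelian surfaces}, J. Algebraic Geom. \textbf{14} (2005), 213--240.

\bibitem{DK} I. Dolgachev and S. Kond\=o, \textit{Moduli of $K3$ surfaces and complex ball
quotients}, in: Arithmetic and geometry around hypergeometric functions, Progr. Math.
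\textbf{260}, Birkh\"auser, 2007, 43--100.

\bibitem{Fla} M. Flach, \textit{A finiteness theorem for the symmetric square of an elliptic
curve}, Invent. Math. \textbf{109} (1992), 307--327.

\bibitem{Kon} S. Kond\=o, \textit{The moduli space of curves of genus 4 and Deligne--Mostow's
complex reflection groups}, Adv. Stud. Pure Math. \textbf{36} (2002), 383--400.

\bibitem{MOT} S. Ma, H. Ohashi and S. Taki, \textit{Rationality of the moduli spaces of
Eisenstein $K3$ surfaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 8643--8679.

\bibitem{MS23} S. Ma and K. Sato, \textit{Higher Chow cycles on some $K3$ surfaces with
involution}, arXiv:2309.16132.

\bibitem{Mil} S. Mildenhall, \textit{Cycles in a product of elliptic curves, and a group
analogous to the class group}, Duke Math. J. \textbf{67} (1992), 387--406.

\bibitem{Mul} S. M\"uller-Stach, \textit{Algebraic cycle complexes: basic properties}, in:
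The arithmetic and geometry of algebraic cycles (Banff, 1998), Kluwer, 2000, 285--305.

\bibitem{Sat} K. Sato, \textit{Higher Chow cycles on Eisenstein $K3$ surfaces},
arXiv:2504.09911.

\bibitem{Spi} M. Spie\ss, \textit{On indecomposable elements of $K_1$ of a product of
elliptic curves}, $K$-Theory \textbf{17} (1999), 363--383.

\bibitem{Sre} R. Sreekantan, \textit{Indecomposable motivic cycles on $K3$ surfaces of degree
2}, arXiv:2401.01052.

\bibitem{Tak} S. Taki, \textit{Classification of non-symplectic automorphisms of order 3 on
$K3$ surfaces}, Math. Nachr. \textbf{284} (2011), 124--135.
\end{thebibliography}

\end{document}
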